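\documentclass[reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\dat}{\mathbf{d}}
\newcommand{\rr}{\langle r\rangle}
\newcommand{\pr}{\widetilde{\partial}_r}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{The wave equation on subextremal Kerr spacetimes\\ with rough time-dependent first order terms}
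\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\Box_g\Psi=\B\Psi$ outside a Kerr black hole with $|a|<M$, for first order operators $\B$ that decay in space but have no symmetry and no decay in time. If the coefficients of $\B$ have size at most $c_0s$ in a weighted H\"older space of exponent $2s$, we prove energy boundedness and non-degenerate integrated decay with a loss of $s$ derivatives. Here $s\in(0,\frac14]$ is arbitrary and $c_0$ does not depend on $s$. This strengthens a theorem of Holzegel and Kauffman \cite{HK}, which concerns stationary axisymmetric $C^1$ coefficients and loses a full derivative. We also show that the loss and the H\"older exponent are both optimal up to a constant factor. In particular, there are smooth, spatially compactly supported $\B$, arbitrarily small in $L^\infty$, that produce exponentially growing solutions. The proof of the decay estimate uses fractional powers of the Holzegel--Kauffman commutator and complex interpolation in an artificial damping parameter.
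\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $g$ be a Kerr metric with $|a|<M$. The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:main}
\Box_g\Psi=\B\Psi,\qquad (\Psi,T\Psi)|_{\Sigma_0}=\dat,
\end{equation}
in the black hole exterior, where $\B$ is a small first order operator. We use Boyer--Lindquist coordinates $(t,r,\theta,\phi)$, the tortoise coordinate $x$, and the Killing fields $T=\partial_t$, $\Phi=\partial_\phi$. As in \cite{HK}, the hypersurfaces $\Sigma_\tau$ are hyperboloidal slices joining the future event horizon to future null infinity, and $\pr$ is the radial derivative along them. See Section \ref{sec:kerr} for the definitions.

\subsection{The main theorems}

Fix $\alpha\in(0,1)$ and write
\begin{equation}\label{eq:B}
\B=r^{-1-\alpha}\Big(\frac{b^0}{r}+b^1T+b^2\pr+\frac{b^3}{r}\partial_\theta+\frac{b^4}{r\sin\theta}\Phi\Big),
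\end{equation}
where the $b^j$ are measurable complex functions of all four variables. With $y=(t,x,\phi)$, set
\[
\|b\|_{C^\gamma}=\sup|b|+\sup_\theta\sup_{y_1\neq y_2}\frac{|b(y_1,\theta)-b(y_2,\theta)|}{|y_1-y_2|^\gamma},\qquad \|\B\|_{C^\gamma}=\max_j\|b^j\|_{C^\gamma}.
\]
This norm requires no regularity in $\theta$. The energy and the integrated local energy are those of \cite{HK}:
\begin{align*}
E_\tau[\Psi]&=\int_{\Sigma_\tau}\Big(|\pr\Psi|^2+\frac{|T\Psi|^2+|\nabla_{\Sp}\Psi|^2+|\Psi|^2}{r^2}\Big)r^2\,dr\,d\Omega,\\
\II[\Psi]&=\int_0^\infty\!\!\int_{\Sigma_\tau}\Big(\frac{|T\Psi|^2+|\pr\Psi|^2}{r^{1+\alpha}}+\frac{|\nabla_{\Sp}\Psi|^2}{r^3}+\frac{|\Psi|^2}{r^{3+\alpha}}\Big)r^2\,dr\,d\Omega\,d\tau .
\end{align*}
Here $\nabla_{\Sp}$ and $d\Omega$ refer to the unit sphere.

Let $\cE^0$ be the Hilbert space of data with $\|\dat\|_{\cE^0}^2=E_0<\infty$, and let $\Psi^\circ$ be the solution of $\Box_g\Psi^\circ=0$ with data $\dat$. Let $\cE^1\subset\cE^0$ consist of the data for which $T\Psi^\circ$ and $\Phi\Psi^\circ$ are again finite energy solutions, with
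\[
\|\dat\|_{\cE^1}^2=E_0[\Psi^\circ]+E_0[T\Psi^\circ]+E_0[\Phi\Psi^\circ].
\]
Finally, let $\cE^s=[\cE^0,\cE^1]_s$ be the complex interpolation space. For data supported in a fixed bounded range of $r$, interpolation gives $\|\dat\|_{\cE^s}\lesssim\|\dat\|_{H^{1+s}\times H^s}$.

\begin{theorem}\label{thm:main}
There are constants $c_0,C>0$, depending only on $M$, $a$ and $\alpha$, with the following property. Let $0<s\le\frac14$ and suppose that
\begin{equation}\label{eq:small}
\|\B\|_{C^{2s}}\le c_0\,s .
\end{equation}
Then, for every $\dat\in\cE^s$, the solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:est}
\sup_{\tau\ge0}E_\tau[\Psi]+\II[\Psi]\le\frac{C}{s^2}\,\|\dat\|_{\cE^s}^2 .
\end{equation}
\end{theorem}

For symmetric $\B$, the right hand side can be expressed through $\Psi$ itself.

\begin{corollary}\label{cor:sym}
If $\B$ satisfies \eqref{eq:small} and commutes with $T$ and $\Phi$, then
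\[
\sup_{\tau\ge0}E_\tau[\Psi]+\II[\Psi]\le\frac{C}{s^2}\,E_0[\Psi]^{1-s}\big(E_0[\Psi]+E_0[T\Psi]+E_0[\Phi\Psi]\big)^s .
\]
\end{corollary}

The second theorem shows that the linear relation between the size of $\B$, the loss of derivatives and the H\"older exponent cannot be improved.

\begin{theorem}\label{thm:sharp}
On every Kerr exterior with $|a|<M$ there is a smooth real vector field $\B_*$, commuting with $T$ and $\Phi$ and supported in $\{|x|\le2\}$, such that the following holds for each $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $\B=\varepsilon\B_*$ and $0\le s<\varepsilon/2$. There is no constant $C$ such that $\II[\Psi]\le C\|\dat\|^2_{\cE^s}$ for all $\dat\in\cE^1$.
\item[(ii)] There are smooth real vector fields $\B_n$, commuting with $T$ and $\Phi$ and supported in $\{|x|\le3\}$, with
\[
\|\B_n-\varepsilon\B_*\|_{C^\gamma}\to0\qquad\text{for every }\gamma\in(0,\varepsilon),
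\]
such that each equation $\Box_g\Psi=\B_n\Psi$ has a non-zero smooth solution with data in $\cE^1$ and with $E_\tau[\Psi]=e^{2\eta_n\tau}E_0[\Psi]$ for some $\eta_n>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 1.1]{HK}, the $b^j$ are independent of $(t,\phi)$, and $b^j$ and $\partial_xb^j$ are $O(\varepsilon)$. Corollary \ref{cor:sym} then applies for all $s\in[C|\varepsilon|,\frac14]$. It contains that theorem and lowers the loss from one derivative to $O(\varepsilon)$ derivatives. It also removes the weighted energy $E_0[W_0\Psi]$, where $W_0=\sqrt{r^2-2Mr+a^2}\,\pr$, from the right hand side.
\end{remark}

\begin{remark}
Theorem \ref{thm:sharp}(ii) with $\varepsilon=3s$ gives unstable operators with $\|\B\|_{C^{2s}}\le C_0s$. Thus the largest ball about $0$ in $C^{2s}$ that is free of exponential instabilities has radius comparable to $s$, and there is no such ball in $L^\infty$. We do not determine the best constants.
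\end{remark}

\begin{remark}
Derivatives of the coefficients need not be small. If $|b^j|\le\varepsilon$ and $|\nabla_yb^j|\le1$, then $\|\B\|_{C^{2s}}\le\varepsilon+(2\varepsilon)^{1-2s}$, so \eqref{eq:small} holds with $s=4\varepsilon/c_0$ once $\varepsilon$ is small. The proof of Theorem \ref{thm:main} also applies without change to systems, with matrix valued $b^j$.
\end{remark}

\subsection{Review of the stationary case}

For $\B=0$, boundedness and integrated decay in the full range $|a|<M$ are due to Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRSR}. Their spacetime estimate degenerates at trapped null geodesics, as it must \cite{Sb}. It therefore cannot absorb a general first order term, however small.

Holzegel and Kauffman overcame this on Schwarzschild \cite{HK20} and then on Kerr \cite{HK}. They found a first order operator $W$ whose commutator with the wave operator acts as a damping term for $W\Psi$. All first derivatives of $W\Psi$ are then controlled without degeneration, and a Hardy inequality recovers those of $\Psi$. The method spends one derivative of the data and one derivative of the coefficients.

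On Kerr, $W$ is pseudodifferential in $(t,\phi)$, and in \cite{HK} it is moved past the coefficients by Young's inequality in frequency space. This allows some time dependence, such as a finite sum of oscillating exponentials \cite[Section 5.6.1]{HK}. It requires uniform $L^1$ bounds for the Fourier transforms of the time-truncated coefficients and of their first derivatives.

\subsection{Overview of the proof}

\subsubsection{The function spaces}
We use the commutator of \cite{HK} without its weights, in the form $W=\partial_x-i\sigma(x,\omega,m)$, where $(\omega,m)$ are dual to $(t,\phi)$. This operator is skew-adjoint, so it has a functional calculus. We let $Z^s$ be the domain of $(1+q^2-W^2)^{s/2}$, where $q(\omega,m)$ is a first order symbol vanishing at trapped frequencies. Because of $q$, no commutator has to be constructed for superradiant frequencies.

The main estimate, Theorem \ref{thm:inhom}, concerns the unperturbed equation $\Box_g\psi=F$. It says that, with suitable weights in $r$, the map $F\mapsto\partial\psi$ is bounded on $Z^s$ with norm $O(1/s)$. The space is the same on both sides, and it is preserved by multiplication with $C^{2s}$ functions. Theorem \ref{thm:main} then follows from a Neumann series.

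\subsubsection{The interpolation argument}
For $s=1$ the main estimate follows from a reweighted form of the commutator argument of \cite{HK}. For $s=0$ it is false because of trapping, so one cannot interpolate directly. However, trapped frequencies are not superradiant \cite{DRSR}. If one adds a damping term of complex strength $\zeta$, the energy identity therefore gives the $s=0$ estimate with constant $O(1/\Re\zeta)$. The $s=1$ estimate persists for all small $\zeta$, including those with $\Re\zeta<0$. We let $\zeta$ depend holomorphically on the interpolation parameter, in the manner of Stein \cite{St}, so that it vanishes exactly at the value $s$.

\subsubsection{The counterexamples}
The heuristic behind Theorem \ref{thm:sharp} is as follows. A wave of frequency $\omega$ can stay near a trapped geodesic for a time of order $\log\omega$, during which $\varepsilon\B_*$ amplifies it by $\omega^\varepsilon$. A coefficient of amplitude $\omega^{-\varepsilon}$, oscillating at twice the radial wave number, reflects a fraction $\omega^{-\varepsilon}$ of the escaping wave back. This is enough to sustain a mode, and the reflecting coefficient has $C^\gamma$ norm $O(\omega^{\gamma-\varepsilon})$. The proof uses a Riccati equation for the reflection coefficient.

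\subsection{Related work and final comments}

Integrated decay for $|a|\ll M$ goes back to \cite{DR,TT,AB}, and estimates with an arbitrarily small loss for $\B=0$ on Schwarzschild to \cite{BS,MMTT}. A recent physical space approach to large $|a|$ is \cite{HeK}. Non-stationary perturbations of Kerr are treated in \cite{LT,MS,Hi26}, and quasilinear equations in \cite{DHRT}. These works allow perturbations of the metric, which we do not, but the perturbations are differentiable and decay in time. Mavrogiannis \cite{Ma} has extended the commutator of \cite{HK} to Kerr--de Sitter.

Applying an operator whose symbol vanishes on the unstable manifold of the trapped set is also the basis of Dyatlov's spectral gap estimate \cite{Dy} and of its extension by Hintz \cite{Hi21} to asymptotically stationary spacetimes. The closest relatives of the spaces $Z^s$ are those of Jia \cite{Ji}, who obtains microlocal propagation estimates with arbitrarily small loss, and the coisotropic spaces used by Amar \cite{Am}. To our knowledge, Theorem \ref{thm:main} is the first result that allows general non-decaying time dependence of the first order terms at the trapped set. This is so even for smooth coefficients and $a=0$.

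Theorem \ref{thm:sharp}(i) is in the spirit of Dyatlov and Waters \cite{DW}, who bound the loss of derivatives in exponential decay estimates from below by means of a Lyapunov exponent. The idea of enclosing an amplifier by mirrors is that of the black hole bomb \cite{PT}, and growing modes on Kerr were constructed from superradiance in \cite{SR2,Mo}. We follow \cite{SR2} in first constructing a real mode. The modes in Theorem \ref{thm:sharp}(ii) are axisymmetric, so superradiance plays no role in them.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:freq} states the frequency localised estimate that we take from \cite{DRSR,SR}. The commutator and the spaces $Z^s$ are defined in Section \ref{sec:comm}. Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:sym}, apart from two error estimates that are proved in Section \ref{sec:error}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. The appendix contains two routine computations.

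\section{Preliminaries}\label{sec:prelim}

Except in Section \ref{sec:sharp}, implicit constants depend only on $M$, $a$ and $\alpha$. In particular they do not depend on $s$ or on the frequencies. We assume $a\ge0$, as we may.

\subsection{The Kerr spacetime and the hyperboloidal foliation}\label{sec:kerr}

Let $\Delta=r^2-2Mr+a^2$, let $r_+$ be its larger root, and let $\rho^2=r^2+a^2\cos^2\theta$. On the exterior $\{r>r_+\}$,
\[
g=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2+\frac{\sin^2\theta}{\rho^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2 .
\]
Put
\[
\rr=(r^2+a^2)^{1/2},\qquad v=\frac{\Delta^{1/2}}{r^2+a^2},\qquad \partial_x=v^2\rr^2\partial_r .
\]
A prime denotes $\partial_x$. We call a function of $r$ \emph{regular} if it is a smooth function of $1/r\in[0,1/r_+]$. All $x$-derivatives of a regular function are $O(v^2)$. The function
\begin{equation}\label{eq:p}
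p:=\frac{v'}{v}=\frac{r-M}{r^2+a^2}-2rv^2
\end{equation}
is regular, with $p(r_+)>0$ and $p=-r^{-1}+O(r^{-2})$.

The only critical point of $v$ is a non-degenerate maximum $v_0$, which we place at $x=0$. The function $h_0=\sgn(x)(1-v^2/v_0^2)^{1/2}$ is regular, and $h_0'(0)>0$. (These facts are the case $\mu=0$ of Lemma \ref{lem:h}.) Following \cite[Section 2.2]{HK}, let
\[
\tau=t-\int_0^xh_0,\qquad \widetilde\phi=\phi-\int_0^x\frac{ah_0}{r^2+a^2}.
\]
The coordinates $(\tau,r,\theta,\widetilde\phi)$ extend to the future event horizon, and the level sets $\Sigma_\tau$ of $\tau$ are spacelike. The radial coordinate field is
\begin{equation}\label{eq:pr}
\pr=(v\rr)^{-2}(\partial_x+h_0K^\star),\qquad K^\star=T+\frac{a}{r^2+a^2}\Phi .
\end{equation}
The map $(t,x,\phi)\mapsto(\tau,x,\widetilde\phi)$ is bi-Lipschitz and preserves Lebesgue measure. Spacetime $L^2$ norms are taken with respect to $dt\,dx\,d\Omega$, and $L^2(\Sigma_\tau)$ norms with respect to $dx\,d\Omega$.

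\subsection{The weighted gradient and the weighted source}

Let $w=v\rr r^{-(1+\alpha)/2}$, so that $w^2dx=r^{-1-\alpha}dr$ and $|w'|\lesssim w$. With
\[
e_0=\frac1r,\quad e_1=T,\quad e_2=\pr,\quad e_3=\frac1r\partial_\theta,\quad e_4=\frac1r\Big(\frac{\Phi}{\sin\theta}+a\sin\theta\,T\Big),
\]
define
\[
\cD\Psi=\big(w\,e_j(\rr\Psi)\big)_{j=0}^4,\qquad \cN F=w^{-1}v^2\rho^2\rr F .
\]
Then $|\cD\Psi|^2dx\approx r^{1-\alpha}\sum_j|e_j\Psi|^2dr$ and $|\cN F|^2dx\approx r^{3+\alpha}|F|^2dr$. Since $\cN(r^{-1-\alpha}F)=\rho^2\rr^{-2}\,w\rr F$, the operator \eqref{eq:B} satisfies
\begin{equation}\label{eq:bD}
\cN(\B\Psi)=\mathbf b\cdot\cD\Psi,\qquad \|\mathbf b\|_{C^\gamma}\lesssim\|\B\|_{C^\gamma}\quad\text{uniformly in }\gamma\in(0,1].
\end{equation}

\subsection{Physical space estimates}

The causal past of an exterior point meets $\{\tau\ge0\}$ in a compact set. For bounded $b^j$, the problem \eqref{eq:main} therefore has a unique solution of locally finite energy. We use three further facts.

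First, by \cite[Theorem 3.1 and Section 3.3]{DRSR}, there is an interval $[r_1,r_2]\subset(r_+,\infty)$ such that finite energy solutions of $\Box_g\Psi^\circ=0$ satisfy
\begin{equation}\label{eq:DRSRphys}
\sup_{\tau\ge0}E_\tau[\Psi^\circ]+\II_{\mathcal U}[\Psi^\circ]\lesssim E_0[\Psi^\circ],\qquad \mathcal U=\{\tau\le2\}\cup\{r\notin[r_1,r_2]\}.
\end{equation}
Here $\II_{\mathcal U}$ is $\II$ with the integration restricted to $\mathcal U$.

Second, for data in $\cE^0$ one has the energy inequality
\begin{equation}\label{eq:energy}
\sup_{\tau\ge0}E_\tau[\Psi]\lesssim E_0[\Psi]+\II[\Psi]+\|\cN\Box_g\Psi\|^2_{L^2(\{\tau\ge0\})}.
\end{equation}
To see this, use as multiplier the redshift vector field $N$ of \cite{DRSR}, which is stationary, timelike, and equal to $T$ for large $r$. Its flux through $\Sigma_\tau$ is comparable to the derivative part of $E_\tau$ \cite[Appendix A.1]{HK}, and its bulk terms are bounded by the last two terms in \eqref{eq:energy}. The undifferentiated part of $E_\tau$ follows from Hardy's inequality, which applies because $\Psi(\tau)=\Psi(0)+\int_0^\tau T\Psi$ lies in $L^2(dr\,d\Omega)$.

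Third, we need the following elliptic estimate, proved in Appendix \ref{app:ell}.

\begin{lemma}\label{lem:ell}
Whenever the right hand side is finite,
\[
\|\partial_x\cD\Psi\|_{L^2(\Sigma_\tau)}\lesssim\sum_{X\in\{1,T,\Phi\}}\|\cD X\Psi\|_{L^2(\Sigma_\tau)}+\|\cN\Box_g\Psi\|_{L^2(\Sigma_\tau)} .
\]
\end{lemma}

\subsection{Separating the wave equation}

For $\omega\in\R$ and $m\in\mathbb Z$, let $L=L_{m\ell}(a\omega)\ge0$, $\ell\ge|m|$, be the eigenvalues of
\[
-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\Big(\frac{m}{\sin\theta}-a\omega\sin\theta\Big)^2,
\]
and let $S_{m\ell}$ be the normalised eigenfunctions. The parameter of \cite{DRSR} is $\Lambda=L+2am\omega$. It satisfies $\Lambda\ge\max(m^2,2|am\omega|)$ and $L\lesssim\Lambda\lesssim L+\omega^2$. For a single mode
\begin{equation}\label{eq:mode}
\psi=\rr^{-1}e^{-i\omega t+im\phi}S_{m\ell}(\theta)u(x),\qquad \cN F=e^{-i\omega t+im\phi}S_{m\ell}(\theta)f(x),
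\end{equation}
the equation $\Box_g\psi=F$ becomes
\begin{equation}\label{eq:ode}
Pu:=u''+(k^2-v^2L-V_1)u=wf,\qquad k=\omega-\frac{am}{r^2+a^2},\qquad V_1=\frac{\rr''}{\rr}.
\end{equation}
The function $v^{-2}V_1$ is regular and $O(r^{-1})$. The counterpart of $\cD\psi$ is
\[
Du=w\big(r^{-1}u,\ \omega u,\ Yu,\ r^{-1}L^{1/2}u\big),\qquad Yu=(v\rr)^{-2}(u'-ih_0ku).
\]
For functions of $x$ alone, $\|\cdot\|$ denotes the norm of $L^2(\R,dx)$.

Let $f\in C_c^\infty(\R)$. A solution of \eqref{eq:ode} is \emph{outgoing} if $u\exp(-i\int_0^xh_0k)$ is regular. Equivalently, $u$ is a multiple of the Jost solution $u_{\rm out}\sim e^{i\omega x}$ near $+\infty$ and of $u_{\rm hor}\sim e^{-ik(r_+)x}$ near $-\infty$. For real $\omega\ne0$ the Wronskian of $u_{\rm out}$ and $u_{\rm hor}$ does not vanish, and it is bounded below when $|\omega|+|\omega|^{-1}+\Lambda$ is bounded \cite{SR}. In particular, there is exactly one outgoing solution.

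\section{The frequency ranges and the degenerate estimate}\label{sec:freq}

Theorem 8.1 of \cite{DRSR} assigns to each frequency triple a number $r_{\rm trap}\in\{0\}\cup[r_1,r_2]$, after enlarging $[r_1,r_2]$ if necessary. For some $\omega_0,c>0$, this number is non-zero only if
\begin{equation}\label{eq:trapped}
|\omega|\ge\omega_0,\qquad c\Lambda\le\omega^2,\qquad m\omega\notin\Big(0,\frac{am^2}{r_+^2+a^2}+c\Lambda\Big].
\end{equation}
Put $\xi=|1-r_{\rm trap}/r|$. The theorem, together with the bounds on the multipliers stated in it, gives for every compact interval $I$ and every outgoing solution
\begin{equation}\label{eq:DRSRode}
\begin{split}
\int_I|u'|^2+\big(1+\xi^2(\omega^2+\Lambda)\big)|u|^2\,dx
&\le C_I\int_\R|Pu|\big(|u'|+|\omega u|+\mathbf 1_{x\le x_\infty}(1+|m|)|u|\big)\,dx\\
&\quad+C_I\mathbf 1_{\rm bd}|u(-\infty)|^2 .
\end{split}
\end{equation}
Here $x_\infty$ is a constant and $\mathbf 1_{\rm bd}$ is the indicator function of a range in which $|\omega|+|\omega|^{-1}+\Lambda$ is bounded. Mode stability and the usual estimates near the horizon and near infinity turn this into the following global form; compare \cite[Proposition 5.1]{HK}. The deduction is recalled in Appendix \ref{app:ends}.

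\begin{proposition}\label{prop:deg}
Let $\omega\ne0$ and $f\in C_c^\infty(\R)$. The outgoing solution of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:deg}
\cS_0[u]^2:=\int_\R w^2\Big(|Yu|^2+r^{-2}|u|^2+\xi^2(\omega^2+r^{\alpha-2}L)|u|^2\Big)dx\lesssim\int_\R|f||Du|\,dx+\|f\|^2 .
\end{equation}
\end{proposition}

If $r_{\rm trap}=0$, then $\|Du\|\lesssim\cS_0[u]$, and hence
\begin{equation}\label{eq:nontrap}
\|Du\|\lesssim\|f\|\qquad(r_{\rm trap}=0).
\end{equation}
If $r_{\rm trap}\neq0$, then $L\lesssim\omega^2$. Fixing a compact $x$-interval $I_0$ whose interior contains $\{r_1\le r\le r_2\}$, we get
\begin{equation}\label{eq:trap}
\|Du\|\lesssim\cS_0[u]+\|\omega u\|_{L^2(I_0)}\qquad(r_{\rm trap}\neq0).
\end{equation}

By \eqref{eq:trapped} and $\Lambda\ge m^2$, the ratio $\mu=m/\omega$ lies in a fixed compact interval $J_0\subset\{\mu:a\mu<r_+^2+a^2\}$ whenever $r_{\rm trap}\ne0$. We take $0\in J_0$. Choose compact intervals $J_1,J_2$ in the same open set, with $J_{j-1}$ in the interior of $J_j$, and put
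\[
\cG_j=\{(\omega,m)\in\R^2:\ |\omega|\ge2^{-j}\omega_0,\ m/\omega\in J_j\},\qquad j=0,1,2 .
\]
For $j=1,2$, fix a real symbol $\chi_j(\omega,m)$ of order zero that equals $1$ on $\cG_{j-1}$ and is supported in $\cG_j$. A product of a cutoff in $\omega$ and a cutoff in $m/\omega$ will do.

\section{The commutator and the spaces $Z^s$}\label{sec:comm}

Lemmas \ref{lem:h} and \ref{lem:comm} are due to Holzegel and Kauffman \cite[Section 4]{HK}. We include short proofs in our notation.

\subsection{Definition of the commutator}

For $\mu\in J_2$ let $\Gamma=r^2+a^2-a\mu$. This is bounded below by a positive constant on $r\ge r_+$, and $k^2/v^2=\omega^2\Gamma^2/\Delta$ when $\mu=m/\omega$.

\begin{lemma}\label{lem:h}
The only critical point of $\Gamma^2/\Delta$ in $(r_+,\infty)$ is a non-degenerate minimum $r_\natural(\mu)$. Let $l_\natural(\mu)$ be the minimum value. The function
\[
h=\sgn(r-r_\natural)\big(1-l_\natural\Delta/\Gamma^2\big)^{1/2}
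\]
is smooth in $(1/r,\mu)\in[0,1/r_+]\times J_2$. It equals $-1$ at $r_+$, it is $1+O(r^{-2})$ at infinity, and it equals $h_0$ for $\mu=0$. Moreover, $\kappa:=v\,(kh/v)'$ satisfies
\begin{equation}\label{eq:kappa}
\omega\kappa\gtrsim\frac{\omega^2}{r},\qquad \omega\kappa=\omega^2\big(-p+O(r^{-3})\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_r(\Gamma^2/\Delta)=2\Gamma\Pi/\Delta^2$, with the cubic $\Pi=2r\Delta-(r-M)\Gamma$. Since $\Pi(r_+)<0$ and $\partial_r^2\Pi=6(r-M)>0$, there is exactly one zero in $(r_+,\infty)$, and it is simple. So $r_\natural$ and $l_\natural$ are smooth in $\mu$. The smooth function $1-l_\natural\Delta/\Gamma^2$ vanishes only at $r_\natural$, and to exactly second order. This proves the claims about $h$.

The function $kh/(\omega v)=\sgn(r-r_\natural)(\Gamma^2/\Delta-l_\natural)^{1/2}$ has positive derivative, so $\kappa/\omega>0$ for $r>r_+$. Also $\kappa=(kh)'-pkh$, where $kh/\omega$ is regular, negative at $r_+$, and $1+O(r^{-2})$ at infinity. By \eqref{eq:p}, $\kappa/\omega$ is positive at $r_+$ and equals $-p+O(r^{-3})$. Compactness of $J_2$ gives \eqref{eq:kappa}.
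\end{proof}

For all $(\omega,m)$ we now define
\[
\sigma=\chi_2\,kh,\qquad W=\partial_x-i\sigma,\qquad q=(1-\chi_1)(1+\omega^2+m^2)^{1/2}.
\]
Both $q$ and $\sigma(x,\cdot)$ are real symbols of class $S^1_{1,0}$ in $(\omega,m)\in\R^2$, with bounds uniform in $x$.

\subsection{The commuted equation}

\begin{lemma}\label{lem:comm}
Let $(\omega,m)\in\cG_1$ and $Pu=wf$. Then $z=v^{-1}Wu$ satisfies
\begin{equation}\label{eq:z}
z''+(k^2-v^2L-V_2)z+2i\kappa z=H,
\end{equation}
where $V_2$ is real, $|V_2|\lesssim r^{-2}$, and
\begin{equation}\label{eq:H}
r^{-(1-\alpha)/2}|H|\lesssim|f|+|Wf|+|Du| .
\end{equation}
\end{lemma}

\begin{proof}
On $\cG_1$ we have $\sigma^2=k^2-v^2\omega^2l_\natural$. Put $\widetilde L=L-\omega^2l_\natural$, which is constant in $x$, and $U=v^{-2}(V_1-i\sigma')$. Then \eqref{eq:ode} reads
\[
v^{-2}(\partial_x+i\sigma)(vz)=(\widetilde L+U)u+v^{-2}wf .
\]
Apply $vW$ to both sides. The left side becomes
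\[
(\partial_x-p-i\sigma)(\partial_x+p+i\sigma)z=z''+(\sigma^2+i\sigma'-2ip\sigma+p'-p^2)z,
\]
and the right side becomes $(v^2\widetilde L+V_1-i\sigma')z+H$, with $H=vU'u+vW(v^{-2}wf)$. Since $\kappa=\sigma'-p\sigma$, this is \eqref{eq:z} with $V_2=V_1+p^2-p'$.

The function $U/\omega$ is regular with uniform bounds, so $|vU'u|\lesssim v^3|\omega u|$. Together with $w/v\approx r^{(1-\alpha)/2}$, this gives \eqref{eq:H}.
\end{proof}

\subsection{The spaces $Z^s$}

For fixed $(\omega,m)$, the operator $W$ is conjugate to $\partial_x$ by the unitary map $\exp(i\int_0^x\sigma)$. Hence
\[
\cA=(1+q^2-W^2)^{1/2}\ge1
\]
is self-adjoint on $L^2(\R)$ with domain $H^1(\R)$. Through the Fourier transform in $(t,\phi)$, we also regard $W$, $q$ and $\cA$ as operators on spacetime $L^2$. In either setting we write $\|f\|_s=\|\cA^sf\|_{L^2}$, so that
\[
\|f\|_1^2=\|f\|_0^2+\|qf\|_0^2+\|Wf\|_0^2 .
\]
For $0\le s\le1$, let $Z^s$ be the spacetime domain of $\cA^s$. These spaces form a complex interpolation scale.

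Let $\mathsf H^s$ be the Sobolev space of order $s$ in $(\tau,x,\widetilde\phi)$ with values in $L^2(\sin\theta\,d\theta)$. Interpolation between $s=0$ and $s=1$ gives
\begin{equation}\label{eq:embed}
\|f\|_s\lesssim\|f\|_{\mathsf H^s}.
\end{equation}
Truncation in $(\omega,m)$ shows that $\mathsf H^1$ is dense in $Z^1$. So $C_c^\infty$ is dense in every $Z^s$.

\section{The proof of the main theorem}\label{sec:proof}

Most of this section is devoted to the following estimate for the unperturbed equation.

\begin{theorem}\label{thm:inhom}
Let $0<s\le1$, and let $F$ be supported in $\{\tau\ge0\}$ with $\cN F\in Z^s$. Then the retarded solution of $\Box_g\psi=F$ satisfies
\[
\|\cD\psi\|_s+\II[\psi]^{1/2}\lesssim s^{-1}\|\cN F\|_s .
\]
\end{theorem}

In Sections \ref{sec:cest}--\ref{sec:interp} the frequencies are fixed, $\omega\neq0$, $f\in C_c^\infty(\R)$, and $u$ is the outgoing solution of \eqref{eq:ode}.

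\subsection{The commutator estimate}\label{sec:cest}

As in \cite[Section 5.5]{HK}, we combine an energy identity and a Lagrangian identity for \eqref{eq:z}. We insert a weight $n\approx r^{-2}$, which cancels the growth of $v^{-2}$ at infinity. This is why our norms contain no weighted derivative $r\pr$.

\begin{proposition}\label{prop:comm}
If $(\omega,m)\in\cG_1$, then $\|WDu\|\lesssim\|f\|+\|Wf\|+\|Du\|$.
\end{proposition}

\begin{proof}
Since $u'-ih_0ku=vz+ik(h-h_0)u$, we have
\begin{equation}\label{eq:Yz}
wYu=c_1z+c_2\,w\omega u,\qquad c_1=\frac{r^{-(1+\alpha)/2}}{\rr},\qquad c_2=\frac{ik}{\omega}\,\frac{r^2+a^2}{\Delta}\,(h-h_0).
\end{equation}
The function $c_2$ is regular with uniform bounds, because $h=h_0$ at $r_+$. In particular,
\begin{equation}\label{eq:zlow}
r^{-3-\alpha}|z|^2\lesssim|Du|^2 .
\end{equation}
Define
\[
\cS_1^2=\int_\R r^{-3-\alpha}\big(\omega^2|z|^2+|z'|^2+v^2L|z|^2\big)dx .
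\]
Apply $W$ to each component of $Du$, using $Wu=vz$, the identity \eqref{eq:Yz}, and $wv+w/r\lesssim r^{-(3+\alpha)/2}$. This gives $\|WDu\|\lesssim\cS_1+\|Du\|$, so it suffices to estimate $\cS_1$.

Let $R$ be large, and let $0\le\chi_R\le1$ be a smooth function that vanishes for $r\le R$ and equals $1$ for $r\ge R+1$. Put
\[
\beta=\chi_R\,(-p-r^{-1-\alpha})\ge0,\qquad n=\exp\Big(-2\int_{-\infty}^x\beta\Big),\qquad n_1=n\,(\beta+\delta r^{-1-\alpha}),
\]
where $\delta\in(0,1)$ will be chosen after $R$. Since $p=v'/v$ and $r^{-1-\alpha}$ is integrable at infinity, $n\approx r^{-2}$. Also $n_1\lesssim r^{-3}$ and $|n_1''|\lesssim r^{-5}$.

The outgoing condition and $h-h_0=O(v^2)$ give $z,z'=O(v)$ at both ends, so no boundary terms arise below. From \eqref{eq:z},
\[
\big(n\omega\Im(z'\bar z)\big)'=-2n\beta\,\omega\Im(z'\bar z)-2n\omega\kappa|z|^2+n\omega\Im(H\bar z).
\]
We integrate and use $2|\omega z'z|\le|z'|^2+\omega^2|z|^2$ to get
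\begin{equation}\label{eq:en1}
\int n(2\omega\kappa-\beta\omega^2)|z|^2-n\beta|z'|^2\le\int n|\omega Hz| .
\end{equation}
Multiplying \eqref{eq:z} by $n_1\bar z$, integrating, and taking real parts gives
\begin{equation}\label{eq:en2}
\int n_1\big(|z'|^2+v^2L|z|^2-k^2|z|^2\big)=\int\big(\tfrac12n_1''-n_1V_2\big)|z|^2-n_1\Re(H\bar z).
\end{equation}

Add \eqref{eq:en1} and \eqref{eq:en2}. On the left, the coefficients of $|z'|^2$ and of $v^2L|z|^2$ are at least $\delta nr^{-1-\alpha}$. The remaining coefficient of $|z|^2$ is
\[
n\big(2\omega\kappa-\beta(\omega^2+k^2)-\delta r^{-1-\alpha}k^2\big).
\]
For $r\ge R$, \eqref{eq:kappa} and $k^2=\omega^2(1+O(r^{-2}))$ give
\[
2\omega\kappa-\beta(\omega^2+k^2)\ge\omega^2(2r^{-1-\alpha}-Cr^{-3})\ge\omega^2r^{-1-\alpha},
\]
if $R$ is large enough. For $r\le R$ we have $\beta=0$ and $\omega\kappa\gtrsim\omega^2$. Since $k^2\lesssim\omega^2$, a small choice of $\delta$ yields
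\[
\cS_1^2\lesssim\int r^{-5}|z|^2+r^{-2}|\omega Hz|\lesssim\|Du\|^2+\cS_1\,\|r^{-(1-\alpha)/2}H\|,
\]
where we used \eqref{eq:zlow} and $|\omega|\gtrsim1$. The claim now follows from \eqref{eq:H}.
\end{proof}

\subsection{The estimate for $s=1$}

\begin{proposition}\label{prop:one}
For all frequencies, $\|Du\|_1\lesssim\|f\|_1$.
\end{proposition}

\begin{proof}
Suppose first that $(\omega,m)\notin\cG_1$. Then $r_{\rm trap}=0$ and $q=(1+\omega^2+m^2)^{1/2}$. Lemma \ref{lem:ell}, applied to the mode \eqref{eq:mode}, gives $\|(Du)'\|\lesssim q\|Du\|+\|f\|$. Since $|\sigma|\lesssim q$, the claim follows from \eqref{eq:nontrap}.

If $(\omega,m)\in\cG_1$ and $r_{\rm trap}=0$, the claim follows from \eqref{eq:nontrap} and Proposition \ref{prop:comm}.

Finally let $r_{\rm trap}\ne0$, so that $(\omega,m)\in\cG_0$ and $q=0$. We use the Hardy inequality of \cite[Section 5.3]{HK}. Let $\chi\in C_c^\infty(\R)$ be non-negative and equal to $1$ on $I_0$. Since $(|u|^2)'=2\Re(\bar uWu)$,
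\[
\int\chi|\omega u|^2=-\omega^2\int\big(x-x(r_{\rm trap})\big)\big(\chi'|u|^2+2\chi\Re(\bar uWu)\big)\lesssim\cS_0[u]^2+\cS_0[u]\big(\|WDu\|+\|Du\|\big).
\]
With \eqref{eq:trap} and Proposition \ref{prop:comm}, this gives $\|Du\|^2\lesssim\cS_0[u]^2+\|f\|_1^2$. By \eqref{eq:deg} we obtain $\|Du\|\lesssim\|f\|_1$. Proposition \ref{prop:comm} then bounds $\|WDu\|$.
\end{proof}

\subsection{The estimate for $0<s<1$}\label{sec:interp}

The next lemma replaces the missing estimate at $s=0$ by a sign condition.

\begin{lemma}\label{lem:interp}
Let $\cA\ge1$ be self-adjoint on a Hilbert space, with domain $X$, and write $\|f\|_s=\|\cA^sf\|$. Let $K:X\to X$ and $G:X\to X^4$ be linear maps such that, for some $C\ge1$ and all $f\in X$,
\begin{equation}\label{eq:hyp}
\|Kf\|_1+\|Gf\|_1\le C\|f\|_1,\qquad \Re\langle f,Kf\rangle\ge0,\qquad \|Gf\|_0\le C(\|f\|_0+\|Kf\|_0).
\end{equation}
Then $\|Gf\|_s\le C's^{-1}\|f\|_s$ for all $f\in X$ and $0<s\le1$, where $C'$ depends only on $C$.
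\end{lemma}

\begin{proof}
For $|\zeta|\le1/(2C)$, let $G_\zeta=G(1+\zeta K)^{-1}$, where the inverse is given by the Neumann series on $X$. This family is holomorphic in $\zeta$, and
\begin{equation}\label{eq:i1}
\|G_\zeta f\|_1\le2C\|f\|_1 .
\end{equation}
Suppose also that $\Re\zeta>0$, and write $f=f_1+\zeta Kf_1$. Then $\Re\langle f,Kf_1\rangle\ge\Re\zeta\,\|Kf_1\|_0^2$, so $\|Kf_1\|_0\le\|f\|_0/\Re\zeta$. Moreover $\|f_1\|_0\le\|f\|_0+\|Kf_1\|_0$. Since $G_\zeta f=Gf_1$, it follows that
\begin{equation}\label{eq:i0}
\|G_\zeta f\|_0\le\frac{3C}{\Re\zeta}\|f\|_0 .
\end{equation}

On the strip $0\le\Re\lambda\le1$ define
\[
\zeta(\lambda)=\frac1{4C}\Big(\tan\frac{\pi s}4-\tan\frac{\pi\lambda}4\Big).
\]
There $|\tan(\pi\lambda/4)|\le1$, so $|\zeta(\lambda)|\le1/(2C)$. Furthermore $\zeta(s)=0$, and $\Re\zeta(\lambda)\ge\pi s/(16C)$ when $\Re\lambda=0$.

Let $f$ and $\tilde f$ be unit vectors with bounded spectral support for $\cA$. The function
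\[
\lambda\mapsto\big\langle G_{\zeta(\lambda)}\cA^{-\lambda}f,\cA^{\bar\lambda}\tilde f\big\rangle
\]
is bounded and holomorphic on the strip. By \eqref{eq:i0} it is $O(1/s)$ on $\Re\lambda=0$, and by \eqref{eq:i1} it is $O(1)$ on $\Re\lambda=1$. The three lines theorem gives $|\langle\cA^sG\cA^{-s}f,\tilde f\rangle|\le C'/s$. The lemma follows by density.
\end{proof}

\begin{proposition}\label{prop:frac}
For all frequencies and all $0<s\le1$, $\|Du\|_s+\cS_0[u]\lesssim s^{-1}\|f\|_s$.
\end{proposition}

\begin{proof}
By \eqref{eq:deg} it suffices to bound $\|Du\|_s$. If $r_{\rm trap}=0$, we interpolate between \eqref{eq:nontrap} and Proposition \ref{prop:one}.

If $r_{\rm trap}\ne0$, put $Gf=Du$ and $Kf=i\omega wu$. The first condition in \eqref{eq:hyp} is Proposition \ref{prop:one}. The third follows from \eqref{eq:deg} and \eqref{eq:trap}. For the second, the outgoing condition gives
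\[
\Re\langle f,Kf\rangle=\omega\Im\int(Pu)\bar u\,dx=\omega^2|u(+\infty)|^2+\omega k(r_+)|u(-\infty)|^2,
\]
and $\omega k(r_+)=\omega^2\Gamma(r_+)/(r_+^2+a^2)>0$ on $\cG_0$. The maps $G$, $K$ and the three conditions extend from $C_c^\infty(\R)$ to $H^1(\R)$ by density. So Lemma \ref{lem:interp} applies.
\end{proof}

\subsection{The error estimates}\label{sec:errstate}

We state two estimates whose proofs are given in Section \ref{sec:error}. The first concerns the coefficients.

\begin{proposition}\label{prop:product}
With $\nabla_y$ the gradient in $(t,x,\phi)$,
\begin{align}
\|bf\|_1&\lesssim\|b\|_{L^\infty}\|f\|_1+\|\nabla_yb\|_{L^\infty}\|f\|_0,\label{eq:lip}\\
\|bf\|_s&\lesssim\|b\|_{C^{2s}}\|f\|_s\qquad\text{uniformly in }0<s\le\tfrac14.\label{eq:holder}
\end{align}
\end{proposition}

The second concerns the data. Let $\chi(\tau)$ be smooth, zero for $\tau\le\frac12$ and one for $\tau\ge1$. Choose $\vartheta,\widetilde\vartheta\in C_c^\infty(r_+,\infty)$ with $\widetilde\vartheta=1$ near $[r_1,r_2]$ and $\vartheta=1$ near $\supp\widetilde\vartheta$. Put
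\[
\Theta=1-\chi(\tau)\vartheta(r),\qquad \widetilde\Theta=1-\chi(\tau-1)\widetilde\vartheta(r).
\]
Then $\Theta=1$ near $\Sigma_0$, $\widetilde\Theta=1$ near $\supp\Theta$, and $\supp\widetilde\Theta\subset\mathcal U$.

\begin{proposition}\label{prop:data}
For $0\le s\le\frac14$, the function $\mathbf g=\mathbf 1_{\tau\ge0}\,\cD(\widetilde\Theta\Psi^\circ)$ satisfies $\|\mathbf g\|_s\lesssim\|\dat\|_{\cE^s}$.
\end{proposition}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:inhom}]
First let $F$ be smooth and compactly supported in the open exterior. By \cite[Theorem 3.2]{DRSR}, $\psi$ is sufficiently integrable and outgoing in the sense of \cite[Section 5]{DRSR}. By that section, the coefficients $u_{m\ell}(\omega,x)$ of $\rr\psi$ are, for almost every $\omega$, the outgoing solutions of \eqref{eq:ode}, with $f=f_{m\ell}$ the coefficients of $\cN F$. The operator $\cA$ does not involve $\theta$ or $\ell$. Plancherel's theorem therefore gives
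\[
\|\cD\psi\|_s^2+\II[\psi]\lesssim\sum_{m,\ell}\int\big(\|Du_{m\ell}\|_s^2+\cS_0[u_{m\ell}]^2\big)d\omega,\qquad \|\cN F\|_s^2=\sum_{m,\ell}\int\|f_{m\ell}\|_s^2\,d\omega .
\]
The estimate now follows from Proposition \ref{prop:frac}.

In general, approximate $\cN F$ in $Z^s$ by $C_c^\infty$ functions. By \eqref{eq:lip} and interpolation, multiplication by $\chi(\tau+1)$ is bounded on $Z^s$. So the approximants may be taken with support in $\{\tau\ge-1\}$. Their retarded solutions converge in $H^1_{\rm loc}$ to a solution of $\Box_g\psi=F$ supported in $\{\tau\ge-1\}$, which is the retarded solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\{\tau\ge0\}$ we seek $\Psi=\Theta\Psi^\circ+\psi[f]$, where $\psi[f]$ is the retarded solution of $\cN\Box_g\psi=f$. By \eqref{eq:bD}, this solves \eqref{eq:main} provided that
\begin{equation}\label{eq:fix}
f=f_0+\mathbf b\cdot\cD\psi[f],\qquad f_0=\mathbf 1_{\tau\ge0}\,\cN\big(\B(\Theta\Psi^\circ)-[\Box_g,\Theta]\Psi^\circ\big).
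\end{equation}
The form $d\Theta$ is supported in a compact range of $x$, and $\widetilde\Theta=1$ near $\supp\Theta$. Hence $f_0=\mathbf c\cdot\mathbf g$ with $\|\mathbf c\|_{C^{2s}}\lesssim1$. Propositions \ref{prop:product} and \ref{prop:data} give $\|f_0\|_s\lesssim\|\dat\|_{\cE^s}$.

The map $f\mapsto\mathbf b\cdot\cD\psi[f]$ preserves the closed subspace of $Z^s$ of functions supported in $\{\tau\ge0\}$. By Theorem \ref{thm:inhom} and \eqref{eq:holder}, its norm there is at most $Cs^{-1}\|\B\|_{C^{2s}}\le Cc_0$. Choose $c_0$ so that this is at most $\frac12$. Then \eqref{eq:fix} has a solution with $\|f\|_s\le2\|f_0\|_s$, and by uniqueness $\Psi$ is the solution of \eqref{eq:main}.

Theorem \ref{thm:inhom} and \eqref{eq:DRSRphys} now give $\II[\Psi]\lesssim s^{-2}\|\dat\|_{\cE^s}^2$. The energy bound follows from \eqref{eq:energy}, since $\|\cN\B\Psi\|^2_{L^2(\{\tau\ge0\})}\lesssim\II[\Psi]$.
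\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
Let $\chi_\infty(r)$ be a smooth cutoff, supported to the right of $\supp\vartheta$ and equal to $1$ for large $r$. Let $\Psi^\bullet$ solve $\Box_g\Psi^\bullet=\chi_\infty\B\Psi^\bullet$ with data $\dat$. For $f$ supported in $\supp\chi_\infty$, the estimate \eqref{eq:deg} gives $\cS_0[u]\lesssim\|f\|$ at all frequencies. So, for $c_0$ small, $\Psi^\bullet-\Psi^\circ$ is given by a Neumann series in $L^2$. Together with \eqref{eq:DRSRphys} and the local energy inequality on $\{\tau\le2\}$, this yields
\[
\II_{\supp\widetilde\Theta}[\Psi^\bullet]\lesssim E_0[\Psi^\bullet].
\]
The same bound holds for $T\Psi^\bullet$ and $\Phi\Psi^\bullet$, which solve the same equation.

We may therefore replace $\Psi^\circ$ by $\Psi^\bullet$ in the definition of $\cE^1$, in Proposition \ref{prop:data}, and in the proof above. The only change in \eqref{eq:fix} is an extra term $-\mathbf 1_{\tau\ge0}\cN(\chi_\infty\B\Psi^\bullet)$ in $f_0$, which is again of the form $\mathbf c\cdot\mathbf g$.

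On $\Sigma_0$ we have $g^{\tau\tau}T^2(\Psi-\Psi^\bullet)=(1-\chi_\infty)\B\Psi$, and the right side vanishes for large $r$. Thus the generators of the two evolutions differ by a bounded operator on $\cE^0$. The new $\cE^1$ norm squared is consequently comparable to $E_0[\Psi]+E_0[T\Psi]+E_0[\Phi\Psi]$. We conclude with $\|\dat\|_{\cE^s}\le\|\dat\|_{\cE^0}^{1-s}\|\dat\|_{\cE^1}^s$.
\end{proof}

\section{The proof of the error estimates}\label{sec:error}

\subsection{The perturbative terms}

\begin{proof}[Proof of Proposition \ref{prop:product}]
We use the commutator theorem of Coifman and Meyer \cite{CM}. If $\mathsf P$ is a pseudodifferential operator on $\R^2$ with symbol in $S^1_{1,0}$, then
\begin{equation}\label{eq:CM}
\|[\mathsf P,b]\|_{L^2\to L^2}\le C(\|b\|_{L^\infty}+\|\nabla b\|_{L^\infty}),
\end{equation}
where $C$ depends on finitely many seminorms of the symbol.

For a Fourier multiplier $\mathsf p(\omega,m)$, the same bound holds on $\R\times\mathbb S^1$. Indeed, if $b$ is periodic in $\phi$, the commutator on $\R^2$ is the direct integral over $\nu\in[0,1)$ of the operators $[\mathsf p(\omega,m+\nu),b]$ on $\R\times\mathbb S^1$. Almost all of these obey \eqref{eq:CM}, and $\mathsf p(\omega,m+\nu)-\mathsf p(\omega,m)$ is bounded.

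We apply this for fixed $(x,\theta)$ to $q$ and to $\sigma(x,\cdot)$. Since $[W,b]=\partial_xb-i[\sigma,b]$, we obtain \eqref{eq:lip}.

For \eqref{eq:holder} we use a real interpolation argument and keep track of the constants. Normalise $\|b\|_{C^{2s}}=1$. Let $\pi_\lambda$ be the spectral projection of $\cA$ onto $(\lambda,\infty)$. By the spectral theorem,
\begin{equation}\label{eq:layer}
\|f\|_s^2=\|f\|_0^2+2s\int_1^\infty\lambda^{2s-1}\|\pi_\lambda f\|_0^2\,d\lambda .
\end{equation}
Let $b_\lambda$ be the mollification of $b$ in $y$ at scale $1/\lambda$. Then $|b_\lambda|\le1$, $|b-b_\lambda|\le\lambda^{-2s}$ and $|\nabla_yb_\lambda|\lesssim\lambda^{1-2s}$. Using \eqref{eq:lip}, we find
\begin{align*}
\|\pi_\lambda(bf)\|_0&\le\|(b-b_\lambda)f\|_0+\|b_\lambda\pi_\lambda f\|_0+\lambda^{-1}\|b_\lambda(1-\pi_\lambda)f\|_1\\
&\lesssim\lambda^{-2s}\|f\|_0+\|\min(1,\cA/\lambda)f\|_0 .
\end{align*}
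Insert this into \eqref{eq:layer} for $bf$. The claim follows from
\[
2s\int_1^\infty\lambda^{-2s-1}d\lambda=1,\qquad 2s\int_1^\infty\lambda^{2s-1}\min(1,A/\lambda)^2d\lambda\le\frac{A^{2s}}{1-s}\quad(A\ge1).\qedhere
\]
\end{proof}

\subsection{The initial data terms}

\begin{proof}[Proof of Proposition \ref{prop:data}]
Let $\mathbf g_{\rm ev}$ be the even extension in $\tau$ of $\cD(\widetilde\Theta\Psi^\circ)|_{\tau\ge0}$. By \eqref{eq:DRSRphys}, $\|\mathbf g_{\rm ev}\|_{\mathsf H^0}\lesssim\|\dat\|_{\cE^0}$.

Applying \eqref{eq:DRSRphys} also to $T\Psi^\circ$ and $\Phi\Psi^\circ$ shows that
\[
\cD T(\widetilde\Theta\Psi^\circ),\qquad \cD\Phi(\widetilde\Theta\Psi^\circ),\qquad \cN\Box_g(\widetilde\Theta\Psi^\circ)=\cN[\Box_g,\widetilde\Theta]\Psi^\circ
\]
are all bounded in $L^2(\{\tau\ge0\})$ by $C\|\dat\|_{\cE^1}$. Lemma \ref{lem:ell} then gives $\|\mathbf g_{\rm ev}\|_{\mathsf H^1}\lesssim\|\dat\|_{\cE^1}$. By interpolation, $\|\mathbf g_{\rm ev}\|_{\mathsf H^s}\lesssim\|\dat\|_{\cE^s}$.

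Multiplication by $\mathbf 1_{\tau\ge0}$ is bounded on $\mathsf H^{1/4}$ \cite[Chapter 1, Section 11]{LM}. By interpolation it is uniformly bounded on $\mathsf H^s$ for $0\le s\le\frac14$. The claim follows from \eqref{eq:embed}.
\end{proof}

\section{The proof of the optimality theorem}\label{sec:sharp}

In this section constants may depend on $\varepsilon\in(0,1)$, but not on the large frequency $\omega$.

\subsection{Reduction to a Riccati equation}

For real $b\in C_c^\infty(-3,3)$, let $\B[b]=-2v^{-2}\rho^{-2}b(x)T$. Fix $b_*\in C_c^\infty(-2,2)$ with $b_*\ge0$ and $b_*=h_0'(0)$ on $[-1,1]$, and set $\B_*=\B[b_*]$. A mode \eqref{eq:mode} with $m=0$ solves $\Box_g\psi=\B[b]\psi$ exactly when
\begin{equation}\label{eq:bode}
u''+(\omega^2-v^2L-V_1-2i\omega b)u=0 .
\end{equation}

By the min-max principle, $L_{0\ell}(a\omega)$ is continuous in $\omega$ and lies between $\ell(\ell+1)$ and $\ell(\ell+1)+a^2\omega^2$. Since $v_0^{-2}>a^2$, for each $\ell\ge1$ there is an $\omega=\omega_\ell\ge v_0\ell$ with $L=\omega^2/v_0^2$. At these frequencies $\omega^2-v^2L=\omega^2h_0^2$. For a solution of \eqref{eq:bode} and $x>0$, define the reflection coefficient
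\begin{equation}\label{eq:R}
R=\frac{i\omega h_0u-u'}{i\omega h_0u+u'} .
\end{equation}
Differentiating gives
\begin{equation}\label{eq:ric}
R'=-2i\omega h_0R+\frac{h_0'}{2h_0}(1-R^2)-\Big(\frac b{h_0}+\frac{V_1}{2i\omega h_0}\Big)(1+R)^2 .
\end{equation}
We also have $|i\omega h_0u+u'|^2-|i\omega h_0u-u'|^2=4\omega h_0\Im(u'\bar u)$. So, for a non-zero solution, $R$ is well defined and $|R|\le1$ wherever $\Im(u'\bar u)\ge0$.

From now on $u$ is the solution with $u(0)=1$ and $u'(0)=0$. We take $b=\varepsilon b_*+b_++b_-$, where $b_\pm$ are supported in $\{2<\pm x<3\}$ and remain to be chosen. We write $R_{\rm out}$ for the quantity \eqref{eq:R} formed with $u_{\rm out}$ on $\{x\ge3\}$.

\subsection{Amplification near the trapped set}

\begin{lemma}\label{lem:gain}
We have $|R(2)|\lesssim\omega^{-\varepsilon}$ and $|R_{\rm out}(3)|\lesssim\omega^{-1}$.
\end{lemma}

\begin{proof}
On $[0,2]$ we have $(\Im u'\bar u)'=2\omega b|u|^2\ge0$, so $|R|\le1$ on $(0,2]$. On this interval $h_0\approx x$. With $a_\pm=(h_0'\pm2b)/(2h_0)$, equation \eqref{eq:ric} reads
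\[
R'=-\Big(2i\omega h_0+\frac{2b}{h_0}\Big)R+a_--a_+R^2+O\Big(\frac{|V_1|}{\omega h_0}\Big).
\]
We remove the terms containing $a_\pm$ by setting
\[
\widetilde R=R-\frac{a_-+a_+R^2}{2i\omega h_0}.
\]
Since $a_\pm=O(x^{-1})$, $a_\pm'=O(x^{-2})$ and $R'=-2i\omega h_0R+O(x^{-1})$, we obtain
\[
\widetilde R=R+O(\omega^{-1}x^{-2}),\qquad \widetilde R'=-\Big(2i\omega h_0+\frac{2b}{h_0}\Big)\widetilde R+O(\omega^{-1}x^{-3}).
\]
By the choice of $b_*$ we have $2b/h_0=2\varepsilon/x+O(1)$, so $\exp(-\int_x^22b/h_0)\lesssim x^{2\varepsilon}$. At $x=\omega^{-1/2}$ we have $\widetilde R=O(1)$. Integrating from that point gives
\[
|\widetilde R(2)|\lesssim\omega^{-\varepsilon}+\omega^{-1}\int_{\omega^{-1/2}}^2x^{2\varepsilon-3}dx\lesssim\omega^{-\varepsilon}.
\]
This proves the first bound.

On $\{x\ge3\}$ we have $\Im(u_{\rm out}'\bar u_{\rm out})=\omega$, so $|R_{\rm out}|\le1$. There $b=0$ and $h_0\approx1$, while $h_0'$, $h_0''$ and $V_1$ are $O(v^2)$. The same substitution now gives
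\[
\widetilde R_{\rm out}=R_{\rm out}+O(\omega^{-1}v^2),\qquad \widetilde R_{\rm out}'=-2i\omega h_0\widetilde R_{\rm out}+O(\omega^{-1}v^2).
\]
Since $R_{\rm out}\to0$ at infinity and $v^2$ is integrable, the second bound follows.
\end{proof}

\subsection{Construction of the reflecting coefficients}

For $m=0$ the angular eigenvalues are simple. Hence $L_{0\ell}$ and $S_{0\ell}$ continue analytically to complex frequencies near $\omega_\ell$, and \eqref{eq:bode} makes sense at those frequencies.

\begin{proposition}\label{prop:mirror}
Let $\omega=\omega_\ell$ be large. There is an $\eta_0(\ell)>0$ such that for each $\eta\in[0,\eta_0]$ there are smooth real functions $b_\pm$, with
\begin{equation}\label{eq:bpm}
|b_\pm|\lesssim\omega^{-\varepsilon},\qquad|b_\pm'|\lesssim\omega^{1-\varepsilon},
\end{equation}
for which the solution $u$ of \eqref{eq:bode} at frequency $\omega+i\eta$ is outgoing.
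\end{proposition}

\begin{proof}
Let first $\eta=0$. By Lemma \ref{lem:gain}, $|R(2)|\le\delta:=C_1\omega^{-\varepsilon}$. Fix a non-negative $\chi\in C_c^\infty(2,3)$ with integral $1$, and let $\varphi=\omega\int_0^xh_0$. For complex $\zeta$ with $|\zeta|\le3\delta$, put
\[
b_+=\chi h_0\big(\zeta e^{-2i\varphi}+\bar\zeta e^{2i\varphi}\big).
\]
This is real and satisfies \eqref{eq:bpm}. Let $Q=e^{2i\varphi}R$. On $[2,3]$, as long as $|Q|\le5\delta$, equation \eqref{eq:ric} gives
\[
Q'=-\zeta\chi-\bar\zeta\chi e^{4i\varphi}+\frac{h_0'}{2h_0}e^{2i\varphi}+O(\delta^2+\omega^{-1}).
\]
The integrals of the two oscillatory terms are $O(\omega^{-1})$, by an integration by parts. Since $\delta^2+\omega^{-1}=o(\delta)$ as $\omega\to\infty$,
\[
Q(x)=Q(2)-\zeta\int_2^x\chi+o(\delta),
\]
uniformly in $\zeta$. For large $\omega$ this implies $|Q|<5\delta$, so by continuity the formula holds on all of $[2,3]$. Together with Lemma \ref{lem:gain}, it shows that the continuous map
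\begin{equation}\label{eq:brouwer}
\zeta\mapsto\zeta+e^{2i\varphi(3)}\big(R(3)-R_{\rm out}(3)\big)
\end{equation}
sends the disc $|\zeta|\le3\delta$ into the disc $|\zeta|\le2\delta$. By Brouwer's theorem it has a fixed point. For that $\zeta$ we have $R(3)=R_{\rm out}(3)$, so $u$ is a multiple of $u_{\rm out}$ on $\{x\ge3\}$.

Now replace $\omega$ by $\omega+i\eta$ in \eqref{eq:bode}, in $L$ and in $u_{\rm out}$, but keep the real $\omega$ in $\varphi$ and in \eqref{eq:R}. The Cauchy data of $u$ at $x=3$ are continuous in $(\eta,\zeta)$. Those of $u_{\rm out}$ are continuous in $\eta\ge0$, by the Volterra equation for the integrable potential $v^2L+V_1$. For small $\eta$, the map \eqref{eq:brouwer} therefore still sends the disc $|\zeta|\le3\delta$ into itself, and it still has a fixed point.

The half line $x<0$ is treated in the same way after replacing $x$ by $-x$, $h_0(x)$ by $-h_0(-x)$, and $u_{\rm out}$ by $u_{\rm hor}$. All properties of the coefficients used here and in Lemma \ref{lem:gain} are preserved by this reflection. The choices of $b_+$ and $b_-$ are independent of each other, because the Cauchy data of $u$ at $x=0$ are fixed.
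\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:sharp}}

Let $\psi$ be the mode \eqref{eq:mode} given by Proposition \ref{prop:mirror}. Since $u$ is outgoing, $\psi$ equals $e^{-i(\omega+i\eta)\tau}\rr^{-1}S_{0\ell}(\theta)$ times a regular function. So it is smooth up to the horizon, it has finite energy, and $E_\tau[\psi]=e^{2\eta\tau}E_0[\psi]$. The free wave $\psi^\circ$ with the same data satisfies
\begin{equation}\label{eq:free}
g^{\tau\tau}T^2(\psi-\psi^\circ)=\B[b]\psi\qquad\text{on }\Sigma_0 .
\end{equation}
The right side has compact support, so the data of $\psi$ lie in $\cE^1$.

\begin{proof}[Proof of (ii)]
For large $n$, take $\ell=n$, any $\eta_n\in(0,\eta_0(n)]$, and $\B_n=\B[b]$. By \eqref{eq:bpm}, we have $\|\B_n-\varepsilon\B_*\|_{C^\gamma}\lesssim\omega_n^{\gamma-\varepsilon}$, which tends to zero for $\gamma<\varepsilon$.
\end{proof}

\begin{proof}[Proof of (i)]
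Take $\eta=0$, and rescale $u$ so that $\|vu\|=1$. We first estimate the data $\dat$ of $\psi$. The function $u_1=u'-i\omega h_0u$ vanishes at both ends and satisfies
\[
u_1'+i\omega h_0u_1=(V_1+2i\omega b-i\omega h_0')u=O(\omega v^2r^{-1})\,u .
\]
For $x\ge0$, integration from $+\infty$ and the Cauchy--Schwarz inequality give $|u_1|\lesssim\omega r^{-3/2}$. For $x\le0$, integration from $-\infty$ gives
\[
\frac{|u_1(x)|}{v(x)}\lesssim\omega\int_{-\infty}^xe^{-p(r_+)(x-x_1)}|vu|(x_1)\,dx_1 .
\]
By Young's inequality, $\int|Yu|^2dr=\int(v\rr)^{-2}|u_1|^2dx\lesssim\omega^2$. Since $L\lesssim\omega^2$, we get $E_0[\psi]\lesssim\omega^2$. By \eqref{eq:free}, $\|\dat\|_{\cE^1}\lesssim\omega^2$, and hence $\|\dat\|_{\cE^s}\lesssim\omega^{1+s}$.

Next, $(\Box_g-\varepsilon\B_*)\psi=F$, where $F=\B[b_++b_-]\psi$ is supported in $\{|x|\le3\}$. By \eqref{eq:bpm}, $\|F\|_{H^j(\Sigma_\tau)}\lesssim\omega^{1+j-\varepsilon}$ for $j=0,1$. So the data $(0,F/g^{\tau\tau})$ that enter Duhamel's formula on each $\Sigma_\tau$ have $\cE^s$ norm $O(\omega^{1+s-\varepsilon})$.

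Suppose that $\II[\Psi]\le C\|\dat\|_{\cE^s}^2$ holds for $\B=\varepsilon\B_*$ and all data in $\cE^1$. This equation is stationary. Duhamel's formula and Minkowski's inequality therefore give, for every $\mathsf T>0$,
\[
\mathsf T^{1/2}\omega\lesssim\II_{\{\tau\le\mathsf T\}}[\psi]^{1/2}\lesssim\omega^{1+s}(1+\mathsf T\omega^{-\varepsilon}).
\]
The lower bound comes from the $|T\psi|^2$ term and $\|vu\|=1$. Taking $\mathsf T=\omega^\varepsilon$ and letting $\ell\to\infty$, we obtain $s\ge\varepsilon/2$.
\end{proof}

\appendix

\section{Auxiliary estimates}

\subsection{Proof of Lemma \ref{lem:ell}}\label{app:ell}

In Boyer--Lindquist coordinates,
\[
\rho^2\Box_g=\partial_r\Delta\partial_r-v^{-2}(K^\star)^2+\Delta_{\Sp}+2aT\Phi+a^2\sin^2\theta\,T^2 .
\]
Insert \eqref{eq:pr} and use $1-h_0^2=v^2/v_0^2$. This gives
\[
\pr(\Delta\pr\Psi)+\Delta_{\Sp}\Psi=\mathcal R,\qquad|\mathcal R|\lesssim r^2\Big(|\Box_g\Psi|+\sum_{X\in\{1,T,\Phi\}}\sum_j|e_jX\Psi|\Big).
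\]
Let $\Psi_l(r)$ be a spherical harmonic coefficient of degree $l$ on $\Sigma_\tau$. Then
\[
\partial_r(\Delta\partial_r\Psi_l)-l(l+1)\Psi_l=\mathcal R_l .
\]
So $\Delta\partial_r\Psi_l$ is locally $H^1$ up to $r_+$. It vanishes at $r_+$, because $\partial_r\Psi_l$ is square integrable there.

Square the equation and integrate it against $\varpi\,dr$, where $\varpi=r^{-3-\alpha}\chi(r/R)^2$ and $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. After an integration by parts, the cross term is at least
\[
l(l+1)\int\Delta\Big(\varpi|\partial_r\Psi_l|^2-\frac{(\partial_r\varpi)^2}{\varpi}|\Psi_l|^2\Big)dr .
\]
Letting $R\to\infty$ and summing over the harmonics, we find
\[
\int r^{-3-\alpha}\big(|\pr(\Delta\pr\Psi)|^2+\Delta|\pr\nabla_{\Sp}\Psi|^2\big)dr\,d\Omega\lesssim\int r^{-3-\alpha}\big(|\mathcal R|^2+|\nabla_{\Sp}\Psi|^2\big)dr\,d\Omega .
\]
The right side is bounded by the square of the right side of the lemma. Up to terms already bounded in this way, the left side controls $\|\Delta\rr^{-2}\pr\cD\Psi\|^2_{L^2(\Sigma_\tau)}$. Since $\partial_x=\Delta\rr^{-2}\pr-h_0K^\star$, the lemma follows.\qed

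\subsection{Proof of Proposition \ref{prop:deg}}\label{app:ends}

Let $\mathcal Q$ denote the right side of \eqref{eq:deg}. Since $|m|\lesssim L^{1/2}+|\omega|$, the integral on the right of \eqref{eq:DRSRode} is $O(\mathcal Q)$. In the bounded frequency range, $|u(-\infty)|$ is the modulus of $\int u_{\rm out}wf\,dx$ divided by the Wronskian. There $|u_{\rm out}|\lesssim1+\max(-x,0)$, so the Wronskian bound of \cite{SR} gives $|u(-\infty)|\lesssim\|f\|$. Thus the part of $\cS_0[u]^2$ over any fixed compact interval is $O(\mathcal Q)$. It remains to treat the two ends.

\emph{Near the horizon.} The mode \eqref{eq:mode} is smooth up to the horizon. Apply to it the energy identity of the redshift field $N$, cut off to a small neighbourhood of $r_+$, between $\Sigma_0$ and $\Sigma_1$. The fluxes through the two slices are equal, the horizon flux has the good sign, and the bulk term controls all first derivatives near $r_+$ \cite[Section 4]{DRSR}. The errors come from $f$ and from a compact $x$-interval on which $\xi\gtrsim1$, so they are $O(\mathcal Q)$. Hardy's inequality gives the undifferentiated term.

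\emph{Near infinity.} Multiplying $u$ by a cutoff produces errors of size $O(\mathcal Q)$, so we may assume that $u$ is supported where $x$ is large. Write $P=\partial_x^2+\omega^2-V$. For large $x$ we have $-V'\gtrsim\Lambda r^{-3}$ and $|V|\lesssim\Lambda r^{-2}+r^{-3}$. With $j=1-x^{-\alpha}$,
\begin{multline*}
\Big(j\big(|u'|^2+(\omega^2-V)|u|^2\big)+j'\Re(u'\bar u)-\tfrac12j''|u|^2\Big)'\\
=2j'|u'|^2-\big(jV'+\tfrac12j'''\big)|u|^2+\Re\big(\overline{Pu}\,(2ju'+j'u)\big).
\end{multline*}
The boundary term at infinity is $2\omega^2|u(+\infty)|^2=2\omega\Im\int(Pu)\bar u=O(\mathcal Q)$. By Hardy's inequality,
\[
\int\tfrac12j'''|u|^2\le\frac{1+\alpha}{2+\alpha}\int2j'|u'|^2 .
\]
Hence $\int r^{-1-\alpha}|u'|^2+(\Lambda r^{-3}+r^{-3-\alpha})|u|^2\,dx\lesssim\mathcal Q$. Finally, multiplying the equation by $x^{-1-\alpha}\bar u$ and integrating bounds $\int r^{-1-\alpha}\omega^2|u|^2dx$ by the same quantity.\qed

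\end{document}
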